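\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rk}{Remark}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\Zn}{\bZ / n \bZ}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\AT}{A^{\top}}
\newcommand{\hmu}{\hat{\mu}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|_{\infty}}
\newcommand{\TV}[1]{\left\|#1\right\|_{\mathrm{TV}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ord}{ord}

\title{A Short Proof of Fast Mixing for Affine Random Walks}
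\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Consider the random walk $X_t = AX_{t-1} + B_t \bmod n$ on $(\Zn)^d$, where $A$ is an integer matrix and the $B_t$ are iid. For hyperbolic $A \in \GL_d(\bZ)$, Dubail and Massouli\'e proved that whenever the walk converges to the uniform measure it does so in $O(\log n \log\log n)$ steps, and in $O(\log n)$ steps for almost all $n$. Their proof is built on Markov partitions. We give a short elementary proof of both bounds, in which frequencies are coded by rounding to the nearest integer vector and a count of subset sums shows that $O(\log n)$ digits determine a frequency. The argument requires only that no eigenvalue of $A$ be zero or a root of unity. It therefore also gives the extension to $\det A \neq \pm 1$ conjectured by Dubail and Massouli\'e, and shows that hyperbolicity is not needed.
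\end{abstract}

\section{Introduction, main results}

Chung, Diaconis and Graham \cite{CDG} discovered that doubling the position of a lazy random walk on $\Zn$ before each step, for odd $n$, brings its mixing time down from order $n^2$ to $O(\log n \log\log n)$. Their proof reads the size of each Fourier coefficient from the binary digits of the frequency. Dubail and Massouli\'e \cite{DM} obtained the same bound on $(\Zn)^d$, with a hyperbolic matrix in place of the doubling map and a Markov partition of the torus in place of binary digits. The purpose of this paper is to prove their theorem without any hyperbolic dynamics, by an argument about as long as the one-dimensional one.

\bigskip

Fix $d \geq 1$, a $d \times d$ integer matrix $A$ and a probability measure $\mu$ on $\bZ^d$, whose support may be infinite. Let $(B_t)_{t \geq 1}$ be iid with law $\mu$. For $n \geq 1$, define a walk on $(\Zn)^d$ by
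\begin{equation}\label{eq:walk}
	X_0 := 0, \qquad X_t := A X_{t-1} + B_t \mod n \quad (t \geq 1).
\end{equation}
We write $P_n^t$ for the law of $X_t$ and $U_n$ for the uniform measure, and compare them in total variation:
\[
	\TV{P_n^t - U_n} := \frac12 \sum_{x \in (\Zn)^d} \abs{P_n^t(x) - n^{-d}}.
\]

Let $H$ be the smallest subgroup of $\bZ^d$ such that $\supp\mu - \supp\mu \subseteq H$ and $AH \subseteq H$. When $H$ has rank $d$, its index $q := [\bZ^d : H]$ is finite, and we call $n$ \emph{admissible} if it is coprime with $q \det A$. All constants below depend only on $A$ and $\mu$.

\begin{thm}\label{thm:all}
	Suppose that $H$ has rank $d$ and that no eigenvalue of $A$ is zero or a root of unity. There is a constant $C$ such that
	\[
		\sup_{t > C \log n \log\log n} \TV{P_n^t - U_n} \longrightarrow 0
	\]
	as $n \to \infty$ through admissible integers.
\end{thm}

\begin{rk}
	This contains \cite[Thm.~1]{DM}. There $A$ belongs to $\GL_d(\bZ)$ and is hyperbolic, meaning that no eigenvalue has modulus $1$, and $H$ is generated by $a_1u_1, \ldots, a_du_d$ for a basis $(u_i)$ of $\bZ^d$ and positive integers $a_i$. Then $\det A = \pm 1$ and $q = a_1 \cdots a_d$, so $n$ is admissible exactly when it is coprime with every $a_i$.
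\end{rk}

\begin{rk}
	The extension to hyperbolic matrices with any nonzero determinant was conjectured in \cite[Remark~2]{DM}. Theorem \ref{thm:all} also covers non-hyperbolic matrices, such as the companion matrix of $z^4 - z^3 - z^2 - z + 1$, which has two eigenvalues on the unit circle. Roots of unity must be excluded, since they force a mixing time polynomial in $n$ for standard choices of $\mu$; see \cite[Thm.~2]{HM} and \cite{Asci09}.
\end{rk}

The estimate behind Theorem \ref{thm:all} also removes the factor $\log\log n$ for most moduli. This recovers \cite[Thm.~3]{DM} under the weaker assumption on $A$. Note that the admissible integers have positive density.

\begin{thm}\label{thm:almostall}
	Under the assumptions of Theorem \ref{thm:all}, there are a constant $C$ and a set $E$ of positive integers, of natural density zero, such that
	\[
		\sup_{t > C \log n} \TV{P_n^t - U_n} \longrightarrow 0
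	\]
	as $n \to \infty$ through admissible integers outside $E$.
\end{thm}

\subsection{Relations with previous work}

In dimension one, Hildebrand \cite{Hil} extended the bound of \cite{CDG} to other multipliers and increments, and Eberhard and Varj\'u \cite{EV} proved cutoff for the original walk for almost all odd $n$. In higher dimension, Asci \cite{Asci01,Asci09} and Hildebrand and McCollum \cite{HM} obtained bounds of order $(\log n)^2$. The order $\log n\log\log n$ was known in special cases \cite{Asci01,Asci09,Kly} before Dubail and Massouli\'e \cite{DM} established it for all hyperbolic matrices of $\GL_d(\bZ)$. We know of no other proof of their theorem.

Our proof keeps the plan of \cite{CDG}, as does \cite{DM}: write the Fourier transform as a product along an orbit, cut the orbit into blocks of length $O(\log n)$, and sum over the possible blocks. The reduction to a single block and the summation are modelled on the streamlined one-dimensional account in \cite[Section~4]{EV}. Lemma \ref{lem:gap} is a form of the compactness argument in \cite[Section~3.4]{DM}. Grouping frequencies by denominator, as we do for Theorem \ref{thm:almostall}, goes back to \cite{CDG}.

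The two devices that replace hyperbolic dynamics are also familiar from other settings. Our digits are a matrix version of balanced radix expansions, and codings by integer sequences of this kind are standard in algebraic dynamics; see \cite{Sch}. The proof of Lemma \ref{lem:escape} is the classical pigeonhole argument on polynomials with small coefficients, used for geometric progressions modulo a prime by Konyagin \cite{Kon}; see also \cite[Section~5]{BV}. The conclusion of that lemma is essentially \cite[Lemma~3]{HM} in the hyperbolic case, and related estimates are known for ergodic toral automorphisms \cite{Kat,FW}. Our contribution is to observe that these devices are enough to carry the one-dimensional proof to every dimension.

\subsection{Discussion}

Three changes account for the difference in length with \cite{DM}.

\paragraph{The coding:} A Markov partition describes exactly which sequences of symbols occur. An upper bound does not need this, because in the end one sums over all words. It needs only that different frequencies receive different words, and that every letter but one costs a constant factor. Rounding has both properties, so the construction of Markov partitions and of their symbolic dynamics \cite[Sections~3.3 and~6]{DM} can be dropped.

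\paragraph{Separation of orbits:} In \cite[Section~3.2 and Lemma~4]{DM}, rational orbits are separated by means of stable and unstable subspaces, an adapted norm and a lower bound on unstable components. We count lattice points in a cube instead. This is why eigenvalues of modulus $1$ cause no trouble.

\paragraph{Frequencies without decay:} When $H \neq \bZ^d$, there are nonzero points of the torus at which the Fourier transform never decays, and \cite[Lemma~5]{DM} analyses their symbolic representations. We take the digits of $q\xi$ rather than those of $\xi$. This sends all such points to $0$ and only permutes the frequencies in the sum.

\paragraph{Organization of the paper.} Section \ref{section:all} contains the whole proof of Theorem \ref{thm:all}. Section \ref{section:almostall} derives Theorem \ref{thm:almostall} from the same estimate, Proposition \ref{prop:main}.

\section{Upper bound for all $n$: proof of Theorem \ref{thm:all}}\label{section:all}

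\paragraph{Main idea of the proof.} We attach to each frequency a word of $k = O(\log n)$ digits from a fixed finite alphabet. The word determines the frequency (Lemma \ref{lem:digits}), and each nonzero digit contributes a factor at most $\gamma < 1$ to the squared Fourier coefficient (Lemma \ref{lem:gap}). In the sum over all frequencies, running the walk $r$ times longer replaces $\gamma$ by $\gamma^r$. The sum over all words is then $(1 + O(\gamma^r))^k$, which is close to $1$ once $r$ is a large multiple of $\log k$.

\subsection{Fourier analysis}

Let $\bT^d := \bR^d/\bZ^d$ and $G_n := \{\xi \in \bT^d : n\xi = 0\}$. For $\xi \in \bT^d$ and $t \geq 0$, set
\[
	\hmu(\xi) := \sum_{x \in \bZ^d} \mu(x) e^{2i\pi \langle x, \xi\rangle}, \qquad
	f_t(\xi) := \prod_{j=0}^{t-1} \abs{\hmu\big((\AT)^j \xi\big)}^2 .
\]
The functions $f_t : \bT^d \to [0,1]$ are continuous, do not depend on $n$, and satisfy
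\begin{equation}\label{eq:product}
	f_t(0) = 1, \qquad f_{s+t}(\xi) = f_s(\xi)\, f_t\big((\AT)^s\xi\big) \leq f_s(\xi).
\end{equation}
The characters of $(\Zn)^d$ are the maps $x \mapsto e^{2i\pi\langle x,\xi\rangle}$ with $\xi \in G_n$. Since $X_t = \sum_{j<t} A^j B_{t-j} \bmod n$ is a sum of independent terms, $f_t(\xi)$ is the squared modulus of the Fourier coefficient of $P_n^t$ at $\xi$. The Cauchy--Schwarz inequality and Parseval's identity then give the upper bound lemma of Diaconis and Shahshahani \cite[Chapter~3]{Dia}:
\begin{equation}\label{eq:ubl}
	4 \TV{P_n^t - U_n}^2 \leq \sum_{\xi \in G_n \smallsetminus \{0\}} f_t(\xi).
\end{equation}

\subsection{Escape from the unit cube}

Fix an integer $m \geq d$ so large that every eigenvalue of
\[
	S := (\AT)^m
\]
of modulus greater than $1$ has modulus at least $2$. For $n \geq 1$, let $k(n)$ be the least integer $k \geq 1$ such that $2^k > (2kn)^d$. The function $k(n)$ is nondecreasing, and there is a constant $K$ such that $k(n) \leq K \log n$ for all $n \geq 2$.

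\begin{lem}\label{lem:escape}
	If $v \in \frac1n \bZ^d$ is nonzero, then $\norm{S^j v} \geq 1$ for some $0 \leq j < k(n)$.
\end{lem}

\begin{proof}
	Let $p$ be the monic generator of the ideal $\{Q \in \bQ[z] : Q(S)v = 0\}$. It is nonconstant and divides the characteristic polynomial of $S$, so it has integer coefficients by Gauss's lemma. It has a root $\lambda$ with $\abs{\lambda} > 1$. For hyperbolic $A$ this is immediate, since the product of the roots is a nonzero integer and no root has modulus $1$. In general it follows from Kronecker's theorem \cite{Kro}: if all the roots of a monic integer polynomial lie in the closed unit disc, then each of them is zero or a root of unity.

	By the choice of $m$ we have $\abs{\lambda} \geq 2$, so $\abs{\lambda}^j > \sum_{0 \leq i<j} \abs{\lambda}^i$ for all $j \geq 0$. Thus a nonzero polynomial $Q$ with coefficients in $\{-1,0,1\}$ has $Q(\lambda) \neq 0$, and therefore $Q(S)v \neq 0$. With $k := k(n)$, it follows that the $2^k$ sums
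	\[
		\sum_{j \in J} S^j v, \qquad J \subseteq \{0, \ldots, k-1\},
	\]
	are distinct. If $\norm{S^jv} < 1$ for all $j < k$, they all lie in $\frac1n\bZ^d \cap (-k,k)^d$. This is impossible, as that set has only $(2kn-1)^d < 2^k$ points.
\end{proof}

\subsection{Digits}

Let $\ell(\xi)$ be the representative of $\xi \in \bT^d$ in $[-\frac12,\frac12)^d$. The \emph{digit} of $\xi$ is
\[
	c(\xi) := S\ell(\xi) - \ell(S\xi) \in \bZ^d,
\]
that is, $S\ell(\xi)$ rounded to the nearest integer vector. The map $c$ is bounded, so its image is a finite set $D$, whose cardinality we denote by $M$. Moreover $c$ vanishes on an open neighbourhood $V$ of $0$, because $S\ell(\xi) \in (-\frac12,\frac12)^d$ when $\xi$ is close to $0$.

\begin{lem}\label{lem:digits}
	If $\xi, \eta \in \bT^d$ are distinct and $n(\xi - \eta) = 0$, then $c(S^j\xi) \neq c(S^j\eta)$ for some $0 \leq j < k(n)$.
\end{lem}

\begin{proof}
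	The vectors $v_j := \ell(S^j\xi) - \ell(S^j\eta)$ satisfy
	\[
		\norm{v_j} < 1, \qquad Sv_j - v_{j+1} = c(S^j\xi) - c(S^j\eta).
	\]
	If the digits agreed for all $j < k(n)$, we would have $\norm{S^jv_0} = \norm{v_j} < 1$ for all $j < k(n)$. Since $v_0$ is a nonzero vector of $\frac1n\bZ^d$, this contradicts Lemma \ref{lem:escape}.
\end{proof}

\begin{lem}\label{lem:gap}
	There exists $\gamma \in (0,1)$ such that $f_m(\xi) \leq \gamma$ whenever $c(q\xi) \neq 0$.
\end{lem}

\begin{proof}
	Suppose $f_m(\xi) = 1$. By the equality case of the triangle inequality, $\langle A^j(x-y), \xi\rangle \in \bZ$ for all $x,y \in \supp\mu$ and $0 \leq j < m$. As $m \geq d$, these vectors $A^j(x-y)$ generate $H$ by the Cayley--Hamilton theorem. Since $H \supseteq q\bZ^d$, we get $q\xi = 0$. Hence the continuous function $f_m$ is less than $1$ on the compact set $\{\xi : q\xi \notin V\}$, which contains every $\xi$ with $c(q\xi) \neq 0$.
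\end{proof}

\subsection{Summing over words}

Theorem \ref{thm:all} uses only the case $F = G_n$, $N = n$ of the next estimate. The general case has the same proof and will serve in Section \ref{section:almostall}.

\begin{prop}\label{prop:main}
	Let $F$ be a nonempty finite union of groups $G_n$ with $n$ admissible, and suppose that every element of $F - F$ has order at most $N$. For all integers $r \geq 1$ and $t \geq m r k(N)$,
	\[
		\sum_{\xi \in F \smallsetminus \{0\}} f_t(\xi) \leq \exp\big(M k(N) \gamma^r\big) - 1.
	\]
\end{prop}

\begin{proof}
	Write $k := k(N)$. For admissible $n$, the maps $\xi \mapsto S\xi$ and $\xi \mapsto q\xi$ permute $G_n$. They therefore map the finite set $F$ onto itself, and so permute it. By \eqref{eq:product} and the inequality of arithmetic and geometric means,
	\[
		f_t(\xi) \leq \prod_{i=0}^{r-1} f_{mk}(S^{ik}\xi) \leq \frac1r \sum_{i=0}^{r-1} f_{mk}(S^{ik}\xi)^r .
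	\]
	The $r$ terms on the right all have the same sum over $F$. Set $w(0) := 1$ and $w(a) := \gamma^r$ for $a \in D \smallsetminus \{0\}$. Using \eqref{eq:product} again and then Lemma \ref{lem:gap}, we obtain
	\[
		\sum_{\xi \in F} f_t(\xi) \leq \sum_{\xi \in F} f_{mk}(\xi)^r
		= \sum_{\xi \in F} \prod_{j=0}^{k-1} f_m(S^j\xi)^r
		\leq \sum_{\xi \in F} \prod_{j=0}^{k-1} w\big(c(S^j q\xi)\big).
	\]
	In the last sum we may replace $q\xi$ by $\xi$. By Lemma \ref{lem:digits}, the words $(c(S^j\xi))_{0 \leq j<k} \in D^k$ are distinct as $\xi$ ranges over $F$. The sum is thus at most
	\[
		\sum_{a \in D^k} \prod_{j=0}^{k-1} w(a_j) = \Big(\sum_{a \in D} w(a)\Big)^k \leq (1 + M\gamma^r)^k \leq \exp(Mk\gamma^r).
	\]
	It remains to subtract the term $f_t(0) = 1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
	Let $n \geq 3$ be admissible and take $r := \lceil 2\log\log n / \log(1/\gamma)\rceil$. Then $\gamma^r \leq (\log n)^{-2}$, and $mrk(n) \leq C\log n\log\log n$ for a constant $C$. For $t > C\log n\log\log n$, inequality \eqref{eq:ubl} and Proposition \ref{prop:main} with $F = G_n$ and $N = n$ give
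	\[
		4\TV{P_n^t - U_n}^2 \leq \exp\left(\frac{MK}{\log n}\right) - 1,
	\]
	and the right-hand side tends to $0$.
\end{proof}

\section{Upper bound for almost all $n$: proof of Theorem \ref{thm:almostall}}\label{section:almostall}

We average \eqref{eq:ubl} over $n$. For an integer $s \geq 2$, let $F_s$ be the union of the $G_n$ over all admissible $n \leq s$. Equivalently, $F_s$ is the set of points of $\bT^d$ whose order is admissible and at most $s$. Put
\[
	\Sigma_t(s) := \sum_{\xi \in F_s \smallsetminus \{0\}} f_t(\xi).
\]
Elements of $F_s - F_s$ have order at most $s^2$, and $k(s^2) \leq 2K\log s$. Proposition \ref{prop:main} therefore shows that, for every integer $r \geq 1$,
\[
	\Sigma_t(s) \leq s^{2KM\gamma^r} - 1 \qquad \text{if } t \geq 2Kmr\log s.
\]
Letting $r \to \infty$ gives the first assertion below. Fixing $r$ with $2KM\gamma^r \leq \frac12$ and setting $C_0 := 2Kmr$ gives the second:
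\begin{equation}\label{eq:two}
	\lim_{t \to \infty} \Sigma_t(s) = 0 \quad \text{for each } s, \qquad\qquad \Sigma_t(s) \leq \sqrt{s} \quad \text{if } t \geq C_0\log s.
\end{equation}

Define $\delta_n := \sup_{t > 2C_0\log n} \TV{P_n^t - U_n}^2$ for admissible $n$, and $\delta_n := 0$ otherwise. Let $N \geq 2$ and $t_N := \lceil C_0\log N\rceil$. For admissible $n \in [\sqrt N, N]$, every integer $t > 2C_0\log n$ is at least $t_N$, so \eqref{eq:product} and \eqref{eq:ubl} give $\delta_n \leq \sum_{\xi \in G_n \smallsetminus \{0\}} f_{t_N}(\xi)$. For $n < \sqrt N$ we use $\delta_n \leq 1$. A point of order $b$ lies in $G_n$ for at most $N/b$ integers $n \leq N$, and $\frac1b = \sum_{s \geq b} \frac{1}{s(s+1)}$. Consequently
\[
	\frac1N \sum_{n \leq N} \delta_n
	\leq \frac{1}{\sqrt N} + \sum_{\xi \in F_N \smallsetminus \{0\}} \frac{f_{t_N}(\xi)}{\ord \xi}
	= \frac{1}{\sqrt N} + \sum_{s \geq 2} \frac{\Sigma_{t_N}(\min(s,N))}{s(s+1)} .
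\]
By \eqref{eq:two}, the term of index $s$ is at most $s^{-3/2}$ and tends to $0$ as $N \to \infty$. By dominated convergence, $\frac1N\sum_{n \leq N}\delta_n \to 0$.

Choose positive numbers $\epsilon_N$ decreasing to $0$ such that $\frac1N\sum_{n \leq N}\delta_n \leq \epsilon_N^2$ for all $N$, and let $E := \{n : \delta_n > \epsilon_n\}$. Every $n \leq N$ in $E$ has $\delta_n > \epsilon_N$, so there are at most $\epsilon_N N$ such integers. Thus $E$ has density zero, while $\delta_n \to 0$ outside $E$. This proves Theorem \ref{thm:almostall} with $C = 2C_0$. \qed

\end{document}
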